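\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheoremstyle{slanted}{8pt}{8pt}{\slshape}{}{\bfseries}{.}{ }{}
\theoremstyle{slanted}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kM}{\mathscr M}
\newcommand{\kL}{\mathscr L}
\newcommand{\kQ}{\mathscr Q}
\newcommand{\kR}{\mathscr R}
\newcommand{\ep}{\varepsilon}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\spec}{\mathrm{sp}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}

\title[Iterated Aluthge transforms]{On the convergence of iterated Aluthge transforms in finite von Neumann algebras}
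\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47C15, 46L10, 47L60, 15A60}

\begin{abstract}
Dykema and Schultz asked whether the iterated Aluthge transforms of an operator in a finite von Neumann algebra converge strongly, as they do for matrices. We answer this in the negative. Every type $II_1$ von Neumann algebra contains an invertible operator, as close in norm to a unitary as we please, whose iterates {\bf do not converge even weakly}: they cluster at both $V$ and $-V$ for a unitary $V$. The operator is assembled from almost unitary matrices $A$ whose Aluthge limit is close to $-A$ in the normalized Hilbert--Schmidt norm, and whose diagonalizing similarities are necessarily unbounded. It follows that all Aluthge sequences in a finite von Neumann algebra converge if and only if the algebra is of type $I$, and in that case convergence extends to affiliated operators. We also show that the iterates of every operator in a tracial von Neumann algebra converge in $*$-moments to a normal operator with the same Brown measure.
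\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $T=U|T|$ be the polar decomposition of a square matrix. Its Aluthge transform, introduced in \cite{Al}, is $\Delta(T):=|T|^{1/2}U|T|^{1/2}$. This matrix has the same eigenvalues as $T$, and it has smaller Hilbert--Schmidt norm unless $T$ is normal. Antezana, Pujals and Stojanoff \cite{APS2} proved that the {\it Aluthge sequence} $\{\Delta^n(T)\}_{n\in\N}$ always converges, after the $2\times2$ case and the diagonalizable case had been settled in \cite{AY} and \cite{APS1}. The limit $\Delta^\infty(T)$ is normal. It is thus a canonical normal representative of the similarity orbit of the diagonalizable part of $T$.

Jung, Ko and Pearcy \cite{JKP} had conjectured convergence for all Hilbert space operators, but there are weighted shifts for which even strong convergence fails (see \cite{CJL}). For a weighted shift, the iteration averages the logarithms of the weights, and the averages of a bounded sequence may oscillate. In the presence of a trace, ergodic theorems exclude such oscillation. Dykema and Schultz \cite{DS} accordingly raised the question of whether the Aluthge sequence of an operator $T$ in a finite von Neumann algebra converges strongly to a normal operator with the Brown measure of $T$. They proved that it does when $U$ implements an automorphism of the von Neumann algebra generated by $|T|$. To our knowledge, the general question has remained open. In this article we settle it.

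Our treatment of the type $I$ case draws on the work of Nayak and Shekhawat \cite{NS} on the Jordan-Chevalley decomposition. They show that this decomposition passes, fibre by fibre, from matrices to operators affiliated with a type $I$ finite von Neumann algebra. They also show that it is not uniform: it blows up along bounded sequences of matrices whose eigenvalues coalesce. Such a sequence can be assembled into a single bounded operator, which can be placed in any type $II_1$ algebra. The same fibrewise passage, applied to $\Delta^\infty$, gives convergence in the type $I$ case (Proposition \ref{prop:typeI}). Unbounded similarity is again the source of the obstruction, since the Aluthge sequence of an operator {\it boundedly} similar to a unitary converges at a uniform rate (Proposition \ref{prop:bounded}).

Our counterexample resembles their construction but needs a new family of matrices, because $\|\Delta^\infty(T)\|\le\|T\|$ and the limit itself cannot blow up. In Theorem \ref{thm:matrix}, we find diagonalizable matrices $A$ of large size such that $|A|$ is close to $I$ in norm, while $\Delta^\infty(A)$ is close to $-A$ in the normalized Hilbert--Schmidt norm. The building blocks are high symmetric powers of $2\times2$ matrices with coalescing eigenvalues. These are almost normal, so their Aluthge sequences stay near a fixed point for a long time before leaving it. In Theorem \ref{thm:concat}, we show that a sequence arriving at a fixed point can be joined to one leaving it, with estimates independent of the dimension. We join $K$ sequences, each with displacement of order $1/K$. At the junctions we use spectral multiplicity to align the changes of argument, so that they add up to $\pm\pi$, while the changes of modulus cancel up to order $K^{-1/2}$.

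The main result, Theorem \ref{thm:main}, is obtained from an infinite tensor product of these matrices. It gives, in every type $II_1$ von Neumann algebra, an Aluthge sequence with no weak limit. The resulting characterization of type $I$ algebras is Corollary \ref{cor:dichotomy}. The part of the question which concerns the Brown measure has a positive answer: by Theorem \ref{thm:moments}, convergence in $*$-moments always holds.

Some of our tools have precedents. Lemma \ref{lem:heat} is the inequality behind Yamazaki's spectral radius formula (see \cite{Ya}, \cite{Wa}), and the proof of Theorem \ref{thm:moments} is in part a tracial version of that argument. An analogue of Theorem \ref{thm:moments} for a different family of conjugates of $T$ goes back to Haagerup \cite{Ha}. Stable manifolds were introduced into this subject in \cite{APS1}. Theorem \ref{thm:concat} is a substitute for them when there is no uniform gap between eigenvalues.

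\section{Preliminaries}

Here we fix notation, state the results that we quote, and describe how a similarity is carried along an Aluthge sequence.

\subsection{Notations}
A {\it tracial} von Neumann algebra is one equipped with a faithful normal tracial state $\tau$, and $\|T\|_2:=\tau(T^*T)^{1/2}$. On matrices, $\tau$ is the normalized trace. For a finite von Neumann algebra $\kM$, we write $\Aff(\kM)$ for the $*$-algebra of affiliated operators. It carries the $\mathfrak m$-topology of local convergence in measure (see \cite[\S6]{NS}), and the formula for $\Delta$ makes sense in it.

The map $\Delta$ fixes normal operators. It commutes with scalar multiplication, direct sums, tensor products and normal $*$-homomorphisms. For invertible $T$, we have $\Delta(T)=|T|^{1/2}T|T|^{-1/2}$. In a tracial algebra, $\|\Delta(T)\|_2^2=\tau(|T||T^*|)$, so that
\begin{equation}\label{eq:energy}
\|T\|_2^2-\|\Delta(T)\|_2^2=\tfrac12\big\||T|-|T^*|\big\|_2^2 .
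\end{equation}

For boundedly invertible operators $S,R$, put
\[
\ell(S):=\big\|\log|S|\big\|=\log\max\{\|S\|,\|S^{-1}\|\},\qquad d(S,R):=\ell(SR^{-1}).
\]
Then $d$ is a pseudometric, namely half the Thompson distance between $S^*S$ and $R^*R$. Operator monotonicity of the logarithm gives
\begin{equation}\label{eq:log}
\big\|\log|S|-\log|R|\big\|\le d(S,R).
\end{equation}

The letter $C$, and the constants in $O(\cdot)$, {\bf never depend on the size of the matrices}. They may depend on an upper bound for $\ell$ on the operators involved, and on data declared to be fixed. For example, $d(S,R)\le C\|S-R\|$, and
\begin{equation}\label{eq:step}
\ell(\Delta(T))\le\ell(T),\qquad \|\Delta(T)-T\|\le C\ell(T).
\end{equation}
The maps that we differentiate are composed of products, adjoints, inverses, exponentials, and powers and logarithms of positive invertible operators. By Cauchy's formula, their derivatives of each fixed order are bounded by such a constant $C$. For the same reason, they are Lipschitz for both $\|\cdot\|$ and $\|\cdot\|_2$ on sets where $\ell$ is bounded.

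\subsection{Some known results}
For positive operators $P,Q$, the number $\|P^{1/2}XQ^{1/2}\|^2$ is the spectral radius of $X^*PXQ$. This gives the Heinz inequality,
\begin{equation}\label{eq:heinz}
\|P^{1/2}XQ^{1/2}\|^2\le\|X\|\,\|PXQ\|.
\end{equation}

\begin{thm}[see \cite{APS2}]\label{thm:APS}
The Aluthge sequence of every square matrix converges to a normal matrix with the same characteristic polynomial.
\end{thm}

The next result is the quantitative form of Lin's theorem due to Kachkovskiy and Safarov.

\begin{thm}[see \cite{KS}]\label{thm:KS}
For Hermitian matrices $X,Y$, there are commuting Hermitian matrices $X',Y'$ with $\|X-X'\|+\|Y-Y'\|\le C\|[X,Y]\|^{1/2}$, where $C$ is an absolute constant.
\end{thm}

The {\it Brown measure} of an operator $T$ in a tracial von Neumann algebra is the probability measure $\mu_T$ on $\spec(T)$ determined by $\int\log|z-w|\,d\mu_T(w)=\tau(\log|T-zI|)$ for $z\in\C$. For normal $T$, it is the spectral distribution.

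\begin{thm}[see \cite{Br} and {\cite[Theorem 8.1]{HS}}]\label{thm:brown}
Let $S,T$ belong to a tracial von Neumann algebra. Then we have the following.
\begin{itemize}
\item[(i)] $\mu_{ST}=\mu_{TS}$, and $\int|w|^r\,d\mu_T\le\tau(|T|^r)$ for every $r>0$.
\item[(ii)] The normalized power sequence $\{|T^k|^{1/k}\}_{k\in\N}$ converges strongly to a positive operator distributed as $|w|$ is under $\mu_T$. In particular, $\tau(|T^k|^{2/k})\to\int|w|^2\,d\mu_T$.
\end{itemize}
\end{thm}

Part (ii) is stated in \cite{HS} for $II_1$ factors. Every tracial von Neumann algebra has a trace-preserving embedding into one.

\subsection{Transport of similarities}
\begin{definition}
For invertible matrices $Z,S$, the {\it transport} of $S$ at $Z$ is
\[
\Gamma_Z(S):=|SZS^{-1}|^{1/2}\,S\,|Z|^{-1/2}.
\]
\end{definition}

\begin{lem}\label{lem:transport}
Let $Z,S,R$ be invertible matrices and $V$ be a unitary matrix. Then we have the following.
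\begin{itemize}
\item[(i)] $\Delta(SZS^{-1})=\Gamma_Z(S)\,\Delta(Z)\,\Gamma_Z(S)^{-1}$.
\item[(ii)] $\Gamma_Z(VS)=V\Gamma_Z(S)$, and $\|\Gamma_Z(S)-S\|\le C\ell(S)$.
\item[(iii)] $\ell(\Gamma_Z(S))\le\ell(S)$, and $d(\Gamma_Z(S),\Gamma_Z(R))\le d(S,R)$.
\item[(iv)] If $z$ is Hermitian and $\|z\|\le1$, then $\|\Gamma_Z(Se^z)-\Gamma_Z(S)e^z\|\le C\|[z,Z]\|$.
\end{itemize}
\end{lem}
\begin{proof}
Part (i) and the identity in (ii) follow from the definition. The Lipschitz map $\Gamma_Z$ fixes every unitary, and $S$ is within $C\ell(S)$ of a unitary. This gives the estimate in (ii).

\medskip\noindent(iii) Let $T=SZS^{-1}$, and let $U_T,U_Z$ be the unitary polar factors of $T,Z$. Then $|T|S|Z|^{-1}=U_T^*SU_Z$, so (\ref{eq:heinz}) gives $\|\Gamma_Z(S)\|\le\|S\|$. The same argument applies to $\Gamma_Z(S)^{-1}=\Gamma_T(S^{-1})$. The second inequality follows from the first, because $\Gamma_Z(S)\Gamma_Z(R)^{-1}=\Gamma_{RZR^{-1}}(SR^{-1})$.

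\medskip\noindent(iv) We have $\Gamma_Z(Se^z)=|SZ'S^{-1}|^{1/2}Se^z|Z|^{-1/2}$, where $Z'=e^zZe^{-z}$. Since $\|[z,Z^*]\|=\|[z,Z]\|$, both $Z'-Z$ and $[e^z,|Z|^{-1/2}]$ are $O(\|[z,Z]\|)$.
\end{proof}

\section{Aluthge sequences under bounded similarity}

This section gives two convergence estimates for operators similar to unitaries. The first is used in the construction. The second shows what any such construction has to avoid.

\begin{lem}[cf. \cite{Ya}, \cite{Wa}]\label{lem:heat}
Let $T$ be invertible, and put $a_n(k):=\log\|\Delta^n(T)^k\|$ for $n\ge0$ and $k\in\Z$. Then $a_{n+1}(k)\le\frac12\big(a_n(k-1)+a_n(k+1)\big)$.
\end{lem}
\begin{proof}
It suffices to treat $n=0$. We have $\Delta(T)^k=|T|^{1/2}X|T|^{1/2}$ with $X=T^{k-1}U$. Since $\|X\|=\|T^{k-1}\|$ and $\big\||T|X|T|\big\|=\|T^{k+1}\|$, the assertion follows from (\ref{eq:heinz}).
\end{proof}

\begin{prop}\label{prop:periodic}
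Let $A$ be a matrix with $A^p=I$, where $p\ge2$. Then
\[
\ell(\Delta^n(A))\le2\ell(A)e^{-n/p^2}\qquad(n\ge0).
\]
The limit $B=\Delta^\infty(A)$ is unitary, and there is an invertible matrix $S$ such that $A=SBS^{-1}$ and $\Gamma_B^n(S)\to I$ exponentially fast.
\end{prop}
\begin{proof}
In the notation of Lemma \ref{lem:heat}, $a_n(0)=a_n(p)=0$. For $0\le k\le p$, we have $a_0(k)\le\min\{k,p-k\}\ell(A)\le\frac p2\ell(A)\sin\frac{\pi k}p$. By induction,
\[
a_n(k)\le\tfrac p2\,\ell(A)\cos^n\!\big(\tfrac\pi p\big)\sin\tfrac{\pi k}{p}.
\]
Taking $k=1$ and $k=p-1$ gives the estimate.

Consequently the products $G_n:=|\Delta^{n-1}(A)|^{1/2}\cdots|A|^{1/2}$ converge exponentially fast to an invertible matrix $G$. As $\Delta^n(A)=G_nAG_n^{-1}$, we get $B=GAG^{-1}$ and $\ell(B)=0$. For $S:=G^{-1}$, we have $\Gamma_B^n(S)=G_nS$.
\end{proof}

\begin{prop}\label{prop:bounded}
In a tracial von Neumann algebra, let $T=SVS^{-1}$, where $V$ is unitary and $\ell(S)\le c$. Then there is a unitary $\Delta^\infty(T)$ with $\|\Delta^n(T)-\Delta^\infty(T)\|_2\le Cn^{-1/2}$ for $n\in\N$, where $C$ depends only on $c$.
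\end{prop}
\begin{proof}
Write $T_n:=\Delta^n(T)=U_n|T_n|$. We have $a_0(k)\le2c$ and $a_n(0)=0$. By Lemma \ref{lem:heat}, $a_n(\pm1)$ is at most $2c$ times the probability that a simple random walk started at $1$ avoids $0$ for $n$ steps. Hence $\ell(T_n)\le Cn^{-1/2}$.

By Theorem \ref{thm:brown}-(i), $\tau(\log|T_n|)$ is independent of $n$, so it is zero. Thus $\|T_n\|_2^2=1+O(1/n)$. With $b_n:=\big\||T_n|-|T_n^*|\big\|_2$, equation (\ref{eq:energy}) gives $\sum_{k\ge n}b_k^2\le C/n$.

The unitary $U_n^*U_{n+1}$ is the polar factor of $PQ$, where $Q=|T_n|^{1/2}$ and $P=U_n^*QU_n$. For $n$ large in terms of $c$, we have $\mathrm{Re}(PQ)\ge\frac12I$, so $\mathrm{Re}(PQ)$ has polar factor $I$. Therefore
\[
\|U_{n+1}-U_n\|_2\le C\|[P,Q]\|_2=C\|[P-Q,Q-I]\|_2\le Cn^{-1/2}b_n .
\]
By the Cauchy--Schwarz inequality, $\sum_{n\le k<2n}\|U_{k+1}-U_k\|_2\le Cn^{-1/2}$. Summing over dyadic blocks completes the proof.
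\end{proof}

\section{Concatenation of Aluthge sequences}\label{sec:concat}

Our aim in this section is to join an Aluthge sequence which converges quickly to a normal matrix $E$ to another which starts near $E$ and moves slowly.

Fix $c\ge1$ and $0<\rho<1$. Throughout the section, $\ep>0$ is sufficiently small in terms of $c$ and $\rho$. We consider invertible matrices $E,S,Z$ of the same, arbitrary, size, such that $E$ is normal, $\ell(E)\le c$, $\ell(S)\le c$, and
\begin{itemize}
\item[(a)] $\|\Gamma_E^n(S)-I\|\le c\rho^n$ for all $n\ge0$;
\item[(b)] $\|\Delta^n(Z)-E\|\le\ep$ for $0\le n\le\ep^{-1}$;
\item[(c)] $Z^p=I$ for an integer $p$ with $2\le p\le\ep^{-3}$.
\end{itemize}
We write
\[
Z_n:=\Delta^n(Z),\qquad\Gamma^{[n]}:=\Gamma_{Z_{n-1}}\circ\cdots\circ\Gamma_{Z_0},\qquad v_n(R):=\log|\Gamma^{[n]}(R)|.
\]
By Lemma \ref{lem:transport}, $\Gamma^{[n]}(R)$ conjugates $Z_n$ to $\Delta^n(RZR^{-1})$, and $\|v_n(R)\|$ is non-increasing in $n$. Moreover, $v_{n+1}(R)=\Phi_{Z_n}(v_n(R))$, where $\Phi_Z(v):=\log|\Gamma_Z(e^v)|$ for Hermitian $v$.

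Let $\Lambda$ be the derivative of $\Phi_E$ at $0$. Since $\Phi_Z(0)=0$ for every $Z$, hypothesis (b) gives
\begin{equation}\label{eq:linear}
v_{n+1}(R)=\Lambda v_n(R)+O\big(\|v_n(R)\|(\|v_n(R)\|+\ep)\big)\qquad(n\le\ep^{-1}).
\end{equation}

\subsection{The linearized transport}
\begin{lem}\label{lem:smoothing}
The map $\Lambda$ is a contraction for the operator norm. For Hermitian $v$ and $n\in\N$, we have
\[
\|[E,\Lambda^nv]\|+\|(1-\Lambda)\Lambda^nv\|\le Cn^{-1/2}\|v\|.
\]
\end{lem}
\begin{proof}
Write $E=Ue^H$, with $U$ unitary and $H$ Hermitian, both diagonal in some orthonormal basis. Let $h_r$ be the eigenvalues of $H$, and put $\lambda_r=e^{h_r}$ and $v'=U^*vU$. The first-order term in $v$ of $|e^vEe^{-v}|^2$ has entries $2\lambda_r\lambda_sv'_{rs}-(\lambda_r^2+\lambda_s^2)v_{rs}$. Dividing these by $\lambda_r+\lambda_s$ gives the first-order term of $|e^vEe^{-v}|$. Since
\[
|\Gamma_E(e^v)|^2=e^{-H/2}e^v\,|e^vEe^{-v}|\,e^ve^{-H/2},
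\]
we obtain
\[
(\Lambda v)_{rs}=\frac{v_{rs}+v'_{rs}}{2\cosh\frac{h_r-h_s}{2}}.
\]
Thus $\Lambda$ is the product of the commuting contractions
\[
\Lambda_1v=\tfrac12(v+U^*vU),\qquad
\Lambda_2v=\int_\R e^{itH}ve^{-itH}f(t)\,dt,\quad\text{where } f(t)=\frac1{\cosh\pi t}.
\]
The sequence $2^{-n}\binom nk$, $k\in\Z$, has total variation $O(n^{-1/2})$. Hence $\|[U,\Lambda_1^nv]\|\le Cn^{-1/2}\|v\|$. The $n$-fold convolution $f_n$ of $f$ is even and log-concave, so
\[
\|f_n'\|_{L^1}=2f_n(0)=\frac1\pi\int_\R\cosh^{-n}(h/2)\,dh\le Cn^{-1/2}.
\]
Integration by parts gives $\|[H,\Lambda_2^nv]\|\le Cn^{-1/2}\|v\|$. Finally, both $\|[E,w]\|$ and $\|(1-\Lambda)w\|$ are at most $C(\|[U,w]\|+\|[H,w]\|)$. Take $w=\Lambda^nv$.
\end{proof}

\subsection{Correcting the similarity}
We now adjust the initial similarity so that its transport becomes unitary to high accuracy. The part of the error which almost commutes with $E$ is subtracted at time zero, and the iteration damps the remainder. Set $\kappa:=5\cdot11^{30}$. This value allows the next lemma to be used thirty times.

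\begin{lem}\label{lem:improve}
Let $n\in\N$ satisfy $n\ge\ep^{-1/\kappa}$ and $n^{11}\le\ep^{-1/4}$. Suppose that $\ell(R)\le c+1$ and $\|v_n(R)\|\le\xi\le\ep^{1/2}$. Then there is an invertible matrix $R'$ such that
\[
\|R'-R\|\le C\xi,\qquad\|v_{n^{11}}(R')\|\le\ep^{1/4}\xi .
\]
\end{lem}
\begin{proof}
Let $Q$ be invertible with $\ell(Q)\le c+2$, and let $z$ be Hermitian with $\|z\|\le1$. Applying Lemma \ref{lem:transport}-(iii),(iv) at each step, and then (b), we get
\[
d\big(\Gamma^{[n]}(Qe^z),\Gamma^{[n]}(Q)e^z\big)\le C\sum_{t<n}\|[z,Z_t]\|\le Cn\big(\|[z,E]\|+\ep\|z\|\big).
\]
The smooth function $\log|e^ve^z|-v-z$ vanishes when $v=0$ and when $z=0$, so it is $O(\|v\|\|z\|)$. Together with (\ref{eq:log}), this yields
\begin{equation}\label{eq:response}
\|v_n(Qe^z)-v_n(Q)-z\|\le C\big(\|z\|\|v_n(Q)\|+n\|[z,E]\|+n\ep\|z\|\big).
\end{equation}

Put $\chi:=1-(1-\Lambda^{n^4})^\kappa$. This is $\Lambda^{n^4}$ times a fixed polynomial in $\Lambda^{n^4}$. By Lemma \ref{lem:smoothing},
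\[
\|\chi w\|\le C\|w\|,\qquad\|[\chi w,E]\|\le Cn^{-2}\|w\|.
\]
Starting from $Q_0:=R$ and $w_0:=v_n(R)$,  define for $0\le r<\kappa$,
\[
z_r:=-\chi w_r,\qquad Q_{r+1}:=Q_re^{z_r},\qquad w_{r+1}:=v_n(Q_{r+1})-v_n(Q_r)-z_r .
\]
Then $v_n(Q_r)=(1-\chi)(w_0+\dots+w_{r-1})+w_r$. By induction using (\ref{eq:response}), we have $\|Q_r-R\|\le C\xi$, $\|v_n(Q_r)\|\le C\xi$, and
\[
\|w_{r+1}\|\le C(\xi+n^{-1}+n\ep)\|w_r\|\le Cn^{-1}\|w_r\|.
\]
So $R':=Q_\kappa$ satisfies $\|R'-R\|\le C\xi$ and
\[
v_n(R')=(1-\Lambda^{n^4})^\kappa w+O(n^{-\kappa}\xi)\quad\text{for some $w$ with }\|w\|\le C\xi .
\]

By Lemma \ref{lem:smoothing}, $\|(1-\Lambda^{n^4})\Lambda^{n^{10}}\|\le n^4\|(1-\Lambda)\Lambda^{n^{10}}\|\le Cn^{-1}$. Hence $\|\Lambda^{\kappa n^{10}}v_n(R')\|\le Cn^{-\kappa}\xi$. We now apply (\ref{eq:linear}) $\kappa n^{10}$ times. Since $\Lambda$ is a contraction and $\|v_t(R')\|\le C\xi$ for $t\ge n$, we get
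\[
\|v_{n+\kappa n^{10}}(R')\|\le Cn^{-\kappa}\xi+Cn^{10}\ep^{1/2}\xi\le C(\ep+n^{-1}\ep^{1/4})\xi .
\]
For small $\ep$, the right side is at most $\ep^{1/4}\xi$, and $n+\kappa n^{10}\le n^{11}$.
\end{proof}

\begin{thm}\label{thm:concat}
For every $\gamma>0$ there is $\ep_0=\ep_0(c,\rho,\gamma)>0$ with the following property. If $E,S,Z$ are as above and $\ep<\ep_0$, then there is a matrix $A$ similar to $Z$ such that
\[
\|A-SES^{-1}\|<\gamma\qquad\text{and}\qquad\Delta^\infty(A)=\Delta^\infty(Z).
\]
\end{thm}
\begin{proof}
By (b), replacing $\Gamma_E$ by $\Gamma_{Z_n}$ causes an error $O(\ep)$ in one step. By Lemma \ref{lem:transport}-(iii), these errors at most add up in the pseudometric $d$. Thus $d(\Gamma^{[n]}(S),\Gamma_E^n(S))\le Cn\ep$, and (a) gives
\begin{equation}\label{eq:start}
\|v_n(S)\|\le C(\rho^n+n\ep)\qquad(n\le\ep^{-1}).
\end{equation}
For $n_0:=\lceil\ep^{-1/\kappa}\rceil$ and small $\ep$, we therefore have $\|v_{n_0}(S)\|\le\ep^{1/2}$ and $n_*:=n_0^{11^{30}}\le\ep^{-1/4}$. Thirty applications of Lemma \ref{lem:improve} produce an invertible matrix $R$ with
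\begin{equation}\label{eq:corrected}
\|R-S\|\le C\ep^{1/2},\qquad\|v_{n_*}(R)\|\le\ep^8 .
\end{equation}

Put $T:=RZR^{-1}$ and $R_n:=\Gamma^{[n]}(R)$, and fix $t\in\N$. We estimate the increments of $R_n$ over three ranges. For $n\le n_*$, equations (\ref{eq:start}) and (\ref{eq:corrected}) and Lemma \ref{lem:transport}-(iii) give $\ell(R_n)\le C(\rho^n+\ep^{1/2})$. For $n\ge n_*$, we have $\ell(R_n)\le\ep^8$. By Lemma \ref{lem:transport}-(ii),
\[
\sum_{t\le n<n_*}\|R_{n+1}-R_n\|\le C(\rho^t+\ep^{1/4}),\qquad
\sum_{n_*\le n\le\ep^{-7}}\|R_{n+1}-R_n\|\le C\ep .
\]
For the last range, note that $R_{n+1}=|\Delta^n(T)|^{1/2}R_n|Z_n|^{-1/2}$ and $T^p=Z^p=I$. By (c) and Proposition \ref{prop:periodic},
\[
\sum_{n>\ep^{-7}}\|R_{n+1}-R_n\|\le C\sum_{n>\ep^{-7}}e^{-n\ep^6}\le C\ep .
\]
Lipschitz continuity over the first $t$ steps gives $\|R_t-\Gamma_E^t(S)\|\le C^{t+1}\ep^{1/2}$. Hence $R_n$ converges to a matrix $R_\infty$ with
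\[
\|R_\infty-I\|\le C(\rho^t+\ep^{1/4})+C^{t+1}\ep^{1/2}.
\]
We can make this as small as we like by choosing first $t$ and then $\ep_0$.

The matrix $R_\infty$ conjugates the unitary $\Delta^\infty(Z)$ to the unitary $\Delta^\infty(T)$. So does its polar factor $V$, which is also close to $I$. Since $\|T-SES^{-1}\|\le C\ep^{1/2}$, the matrix $A:=V^*TV$ has the required properties.
\end{proof}

\section{Non-uniformity of the Aluthge limit}

This section contains the finite-dimensional core of the article, Theorem \ref{thm:matrix}. We first describe the slowly moving matrices to which Theorem \ref{thm:concat} will be applied.

\subsection{Matrices with coalescing eigenvalues}
For odd $j\in\N$ and $g\in GL_2(\C)$, let $\pi_j(g)$ be the restriction of $g^{\otimes j}$ to the symmetric tensors $\mathrm{Sym}^j(\C^2)$. Then $\Delta\circ\pi_j=\pi_j\circ\Delta$. Let
\[
\sigma_1=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad\sigma_2=\begin{bmatrix}0&-i\\i&0\end{bmatrix},
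\]
and define the normalized spin matrices $X,Y$ by $e^{tX}=\pi_j(e^{t\sigma_1/j})$ and $e^{tY}=\pi_j(e^{t\sigma_2/j})$. They are Hermitian, and $\|[X,Y]\|\le2/j$. For real $a,b$ with $a^2+b^2=1$, the matrix $aX+bY$ has the simple eigenvalues $-1+2r/j$, $0\le r\le j$. In particular, $Y$ is invertible.

\begin{lem}\label{lem:spin}
Fix $0<\delta\le1$ and an integer $q\ge7$, and put $\theta=2\pi/q$. Define $\alpha=\alpha_j\in(0,j\pi/2)$ by $\cos(\alpha/j)\cosh(\delta/j)=\cos(\theta/j)$, and let $G_\pm:=e^{\pm i\alpha Y}e^{\delta X}$. Then we have the following.
\begin{itemize}
\item[(i)] $\alpha_j\to(\delta^2+\theta^2)^{1/2}$ as $j\to\infty$.
\item[(ii)] $G_\pm^{\,qj}=I$, and $\Delta^\infty(G_\pm)\in\{e^{i\theta Y},e^{-i\theta Y}\}$.
\item[(iii)] $\|\Delta^{n+1}(G_\pm)-\Delta^n(G_\pm)\|\le C/j$ for all $n\ge0$.
\end{itemize}
\end{lem}
\begin{proof}
Part (i) follows from Taylor's formula. We have $G_\pm=\pi_j(g)$, where $g=e^{\pm i\alpha\sigma_2/j}e^{\delta\sigma_1/j}$ lies in $SL_2(\R)$ and has unnormalized trace $2\cos(\theta/j)$.

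\medskip\noindent(ii) The eigenvalues of $g$ are $e^{i\theta/j}$ and $e^{-i\theta/j}$, so $g^{qj}=I$. The limit $\Delta^\infty(g)$ is a real unitary with these eigenvalues. Hence it is $e^{i\theta\sigma_2/j}$ or $e^{-i\theta\sigma_2/j}$.

\medskip\noindent(iii) The matrix $g_n:=\Delta^n(g)$ is similar to $g$, and $\ell(g_n)\le\delta/j$. Expanding the Hilbert--Schmidt norm gives
\[
\|g_n-I\|^2\le2\cosh(2\delta/j)-4\cos(\theta/j)+2=O(j^{-2}).
\]
Thus $g_{n+1}-g_n=\big[|g_n|^{1/2}-I,\,g_n-I\big]\,|g_n|^{-1/2}=O(j^{-2})$. Telescoping the tensor powers gives $\|\pi_j(g_{n+1})-\pi_j(g_n)\|\le je^\delta\|g_{n+1}-g_n\|$.
\end{proof}

From now on, $(x,y)$ denotes the first two coordinates of a uniformly distributed point of the unit sphere of $\R^3$. For $a^2+b^2=1$, the variable $ax+by$ is uniform on $[-1,1]$. In particular, $\mathbb Ex=0$ and $\mathbb E|y|=\frac12$.

\begin{lem}\label{lem:commuting}
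In the setting of Lemma \ref{lem:spin}, there are commuting Hermitian matrices $X',Y'$ within $Cj^{-1/2}$ of $X,Y$, whose joint eigenvalues $(x_r,y_r)$, $0\le r\le j$, satisfy $|x_r|\le1$ and $\alpha y_r\in\frac{2\pi}{qj}\Z\setminus\{0\}$. As $j\to\infty$, the empirical distribution of these eigenvalues tends to the law of $(x,y)$, and $\|\sgn Y-\sgn Y'\|_2\to0$.
\end{lem}
\begin{proof}
Apply Theorem \ref{thm:KS}, and then truncate and round the joint eigenvalues. By Weyl's perturbation inequality, the eigenvalue distribution of $aX'+bY'$ has the same limit as that of $aX+bY$, namely the law of $ax+by$. The Cram\'er--Wold theorem gives convergence of the joint distribution. For the last assertion, approximate $\sgn$ by continuous functions and use that the limiting distribution has no atom at $0$.
\end{proof}

\subsection{Aligning the changes of argument}
\begin{definition}
A {\it marked matrix} is a pair $(A,F)$, where $A$ is a matrix of finite multiplicative order and $F$ is a self-adjoint unitary of trace zero commuting with $\Delta^\infty(A)$. We put
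\[
\omega_\pm(A,F):=\tau\big(\Delta^\infty(A)^*A\,(I\pm F)\big).
\]
\end{definition}

The numbers $\omega_\pm$ compare $A$ with its Aluthge limit on the two eigenspaces of $F$. They are unchanged by unitary conjugation and by taking direct sums of copies of $(A,F)$. We shall move $\omega_+$ and $\omega_-$ from $1$ to $-1$ along opposite sides of the unit circle.

Fix $0<h<\eta\le1$, and put $J:=(-\eta,\eta)$ and $\delta(s):=h(1-|s|/\eta)$. If $s\in J$, then $s+\delta(s)[-1,1]\subseteq J$. So we may define continuous functions on $J$ by
\begin{equation}\label{eq:psi}
\psi_0^\pm:=1,\qquad\psi_{k+1}^\pm(s):=\mathbb E\Big[e^{\delta(s)(x\pm i|y|)}\,\psi_k^\pm\big(s+\delta(s)x\big)\Big].
\end{equation}
By induction, $|\psi_k^\pm(s)|\le e^{\eta-s}\le e^2$.

\begin{prop}\label{prop:induction}
For all $k\ge0$, $s\in J$ and $\gamma>0$, there is a marked matrix $(A,F)$ such that
\[
s+\spec(\log|A|)\subseteq J\qquad\text{and}\qquad|\omega_\pm(A,F)-\psi_k^\pm(s)|<\gamma .
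\]
\end{prop}
\begin{proof}
For $k=0$, take $A=I_2$ and $F=\mathrm{diag}(1,-1)$. Assume the assertion for $k$. Fix $s\in J$ and $0<\gamma<1$, and write $\delta=\delta(s)$.

\medskip\noindent{\it Step 1: the fast matrices.}
For a given marked matrix, the conditions
\begin{equation}\label{eq:open}
s+\delta t+\spec(\log|A|)\subseteq J,\qquad|\omega_\pm(A,F)-\psi_k^\pm(s+\delta t)|<\gamma
\end{equation}
are open in $t\in[-1,1]$. By the inductive hypothesis and compactness, we may cover $[-1,1]$ by finitely many closed intervals, on each of which a single marked matrix satisfies (\ref{eq:open}). The sets $s+\delta t+\spec(\log|A|)$ that occur then lie in one compact subset $J_0$ of $J$.

After taking direct sums of copies and conjugating, we may assume that these finitely many marked matrices have the same size $m$ and the same $F$. Choose a common multiple $q$ of their orders with $\theta:=2\pi/q<\gamma$. All these data are now fixed, and $j$ will tend to infinity through odd values.

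\medskip\noindent{\it Step 2: the slow matrix.}
Let $p:=qj$, and let $N$ be the diagonal $p\times p$ matrix listing the $p$-th roots of unity. With the notation of Lemmas \ref{lem:spin} and \ref{lem:commuting}, define the following matrices on $\C^p\otimes\mathrm{Sym}^j(\C^2)\otimes\C^m$:
\begin{align*}
Z&:=N\otimes\big(e^{i\alpha Y\otimes F}(e^{\delta X}\otimes I)\big),&\widetilde F&:=I\otimes\sgn(Y)\otimes F,\\
E&:=N\otimes\big(e^{i\alpha Y'\otimes F}(e^{\delta X'}\otimes I)\big).
\end{align*}
The matrix $Z$ is a direct sum of copies of $N\otimes G_+$ and $N\otimes G_-$. By Lemma \ref{lem:spin}-(ii), $Z^p=I$, the limit $\Delta^\infty(Z)$ commutes with $\widetilde F$, and
\begin{equation}\label{eq:limit}
\|\Delta^\infty(Z)-N\otimes I\otimes I\|\le\theta .
\end{equation}
The matrix $E$ is normal, $\ell(E)\le1$, and Lemma \ref{lem:spin}-(iii) gives $\|\Delta^n(Z)-E\|\le C(j^{-1/2}+n/j)$. Thus hypotheses (b) and (c) of \S\ref{sec:concat} hold with $\ep:=j^{-2/5}$ for large $j$.

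\medskip\noindent{\it Step 3: the junction.}
A joint eigenbasis of $X',Y'$ splits the space into $j+1$ copies of $\C^p\otimes\C^m$. On the $r$-th copy, $E$ acts as $e^{\delta x_r}N\otimes e^{i\alpha y_rF}$. Let $(A_r,F)$ be the marked matrix chosen in Step 1 for an interval containing $x_r$. Write $A_r=S_rB_rS_r^{-1}$ as in Proposition \ref{prop:periodic}, so that $B_r=\Delta^\infty(A_r)$.

There is a unitary $W_r$ on $\C^p\otimes\C^m$ such that
\begin{equation}\label{eq:align}
W_r(N\otimes B_r)W_r^*=N\otimes e^{i\alpha y_rF},\qquad W_r(I\otimes F)W_r^*=\sgn(y_r)\,I\otimes F .
\end{equation}
Indeed, the left sides come from a commuting pair of unitaries, and so do the right sides. The eigenvalues of $B_r$ and of $e^{i\alpha y_rF}$ are $p$-th roots of unity. So for both pairs, the joint eigenvalues are the points $(\zeta,\pm1)$ with $\zeta^p=1$, each of multiplicity $m/2$.

Put $S:=\bigoplus_rW_r(I\otimes S_r)W_r^*$. Then
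\[
\Gamma_E^n(S)=\bigoplus_rW_r\big(I\otimes\Gamma_{B_r}^n(S_r)\big)W_r^*,\qquad
SES^{-1}=\bigoplus_re^{\delta x_r}W_r(N\otimes A_r)W_r^* .
\]
The matrices $A_r$ belong to a fixed finite set. Hence the bound on $\ell(S)$ and hypothesis (a) of \S\ref{sec:concat} hold with $c,\rho$ independent of $j$. Theorem \ref{thm:concat} gives matrices $\widetilde A$ with
\[
\widetilde A^{\,p}=I,\qquad\Delta^\infty(\widetilde A)=\Delta^\infty(Z),\qquad\|\widetilde A-SES^{-1}\|\to0\quad(j\to\infty).
\]
Thus $(\widetilde A,\widetilde F)$ is a marked matrix. Since $s+\spec(\log|SES^{-1}|)\subseteq J_0$, we have $s+\spec(\log|\widetilde A|)\subseteq J$ for large $j$. In particular, $\|\widetilde A\|\le e^2$.

\medskip\noindent{\it Step 4: the new values of $\omega_\pm$.}
In the definition of $\omega_\pm(\widetilde A,\widetilde F)$, replace $\Delta^\infty(\widetilde A)$ by $N\otimes I\otimes I$, replace $\widetilde A$ by $SES^{-1}$, and replace $\widetilde F$ by
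\[
I\otimes\sgn(Y')\otimes F=\bigoplus_rW_r(I\otimes F)W_r^*.
\]
By (\ref{eq:limit}) and Lemma \ref{lem:commuting}, the total error is at most $2e^2\theta+o(1)$. On the $r$-th summand, equation (\ref{eq:align}) gives
\[
N\otimes I=W_r\big(N\otimes B_re^{-i\alpha|y_r|F}\big)W_r^* .
\]
So the normalized trace on this summand is
\[
e^{\delta x_r}\,\tau\big(e^{i\alpha|y_r|F}B_r^*A_r(I\pm F)\big)=e^{\delta x_r\pm i\alpha|y_r|}\,\omega_\pm(A_r,F).
\]
We average over $r$, using (\ref{eq:open}), Lemma \ref{lem:commuting}, and the inequality $|\lim_j\alpha_j-\delta|\le\theta<\gamma$. The result is
\[
\limsup_{j\to\infty}\big|\omega_\pm(\widetilde A,\widetilde F)-\psi_{k+1}^\pm(s)\big|\le C_0\gamma ,
\]
with an absolute constant $C_0$. As $\gamma$ was arbitrary, the assertion holds for $k+1$.
\end{proof}

\begin{thm}\label{thm:matrix}
For every $\beta>0$, there is a matrix $A$ of finite multiplicative order such that
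\[
\ell(A)\le\beta\qquad\text{and}\qquad\|A+\Delta^\infty(A)\|_2\le\beta .
\]
\end{thm}
\begin{proof}
Choose $0<\eta\le\min\{1,\beta\}$ with $e^{2\eta}-1<\beta^2$, and let $h=2\pi/K$ for a large integer $K$. Let $(x_k,y_k)$, $k\ge0$, now denote independent copies of $(x,y)$. Put $s_0=0$ and $s_{k+1}=s_k+\delta(s_k)x_k$. By (\ref{eq:psi}),
\[
\psi_K^\pm(0)=\mathbb E\,e^{s_K\pm i\Theta},\qquad\text{where }\Theta:=\sum_{k<K}\delta(s_k)|y_k| .
\]
The sequence $\{s_k\}$ is a $J$-valued martingale with increments bounded by $h$. Thus $\mathbb E s_k^2\le4\pi^2/K$ for $k\le K$, and
\[
\mathbb E\Big|\Theta-h\sum_{k<K}|y_k|\Big|\le\frac h\eta\sum_{k<K}\mathbb E|s_k|\le\frac{4\pi^2}{\eta\sqrt K}.
\]
By the law of large numbers, $h\sum_{k<K}|y_k|\to\pi$ as $K\to\infty$. Hence $\psi_K^\pm(0)\to-1$.

Apply Proposition \ref{prop:induction} with $k=K$ and $s=0$. The resulting marked matrix satisfies $\ell(A)<\eta$ and
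\[
\|A+\Delta^\infty(A)\|_2^2\le e^{2\eta}+1+\mathrm{Re}\big(\omega_+(A,F)+\omega_-(A,F)\big).
\]
For $K$ large and $\gamma$ small, the right side is less than $\beta^2$.
\end{proof}

\begin{rem}
By Proposition \ref{prop:bounded} and (\ref{eq:step}), a bound on a similarity taking $A$ to a unitary would give $\|A-\Delta^\infty(A)\|_2\le C(n\ell(A)+n^{-1/2})$ for all $n$. So, as $\beta\to0$, the matrices of Theorem \ref{thm:matrix} cannot be diagonalized with bounded condition numbers. Their direct sum along such a sequence is therefore similar to a unitary through an affiliated operator, as in \cite{NS}, but through no boundedly invertible element of the product algebra.
\end{rem}

\section{Aluthge sequences in finite von Neumann algebras}

We now pass from matrices to operators, treating type $I$ and type $II_1$ algebras in turn, and finally convergence in distribution.

\subsection{The type $I$ case}
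Let $\kM$ be a type $I$ finite von Neumann algebra. By \cite[Theorem 7.3]{NS}, each $T\in\Aff(\kM)$ is uniquely a sum $D+N$ of commuting operators, where $D$ is similar in $\Aff(\kM)$ to a normal operator and $|N^k|^{1/k}\to0$ in the $\mathfrak m$-topology. The operator $D$ is the {\it $\mathfrak u$-scalar-type part} of $T$. On each homogeneous summand, $D$ is diagonalizable and $N$ is nilpotent.

\begin{prop}\label{prop:typeI}
Let $\kM$ be a type $I$ finite von Neumann algebra and $T\in\Aff(\kM)$. The Aluthge sequence of $T$ converges in the $\mathfrak m$-topology to a normal operator, which is similar in $\Aff(\kM)$ to the $\mathfrak u$-scalar-type part of $T$.
\end{prop}
\begin{proof}
By \cite[\S6.2]{NS}, convergence, normality and similarity may be checked on the summands of a central partition of the identity. So we may assume that $\kM=M_m(L^\infty(\Omega))$ for a probability space $\Omega$, and $\Aff(\kM)=M_m(L^0(\Omega))$. Here $\Delta$ acts pointwise. By Theorem \ref{thm:APS}, the iterates converge pointwise, and hence in measure, to a normal operator $B$.

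By \cite[Theorem 4.15]{NS}, $B$ is unitarily equivalent to an upper-triangular matrix over $L^0(\Omega)$. This matrix is normal, so it is diagonal. The operators $B$ and $D$ have the same characteristic polynomial almost everywhere. Their diagonal forms therefore differ by a permutation on each set of a finite measurable partition of $\Omega$.
\end{proof}

\subsection{The type $II_1$ case}
Proposition \ref{prop:typeI} shows that a direct sum of matrices cannot give a divergent sequence. In a tensor product, however, a change of sign in one factor affects the whole operator.

\begin{thm}\label{thm:main}
Let $\kL$ be a type $II_1$ von Neumann algebra and $0<\beta<1$. There are an invertible operator $T\in\kL$ with $\big\|\log|T|\big\|\le\beta$, a unitary $V\in\kL$, and integers $n_1<n_2<\cdots$ such that
\[
(-1)^K\Delta^{n_K}(T)\longrightarrow V\qquad(K\to\infty)
\]
in the strong-operator topology. In particular, the Aluthge sequence of $T$ does not converge in the weak-operator topology.
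\end{thm}
\begin{proof}
Put $n_0=1$. Given $n_{K-1}$, let $\beta_K:=2^{-K}\beta/n_{K-1}$, and let $A_K=U_K|A_K|\in M_{m_K}(\C)$ be given by Theorem \ref{thm:matrix} for $\beta_K$. Put $B_K:=\Delta^\infty(A_K)$, and choose $n_K>n_{K-1}$ with
\begin{equation}\label{eq:time}
\Big\|\bigotimes_{k\le K}\Delta^{n_K}(A_k)-\bigotimes_{k\le K}B_k\Big\|\le\frac1K .
\end{equation}

Let $\kQ$ be the crossed product of the tracial tensor product $\overline{\bigotimes}_kM_{m_k}(\C)$ by the action of $\Z$ generated by $\bigotimes_k\mathrm{Ad}\,U_k$. Let $u\in\kQ$ be the implementing unitary. Since $\sum_k\ell(A_k)\le\beta$, the product
\[
T:=u\prod_{k\in\N}|A_k|
\]
converges in norm, and $\ell(T)\le\beta$.

The unitary $u$ commutes with each $U_k$, and $u_K:=u\prod_{k\le K}U_k^*$ commutes with the first $K$ matrix algebras. Decompose $\kQ$ as the tensor product of these algebras and their relative commutant. Then
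\[
T=A_1\otimes\cdots\otimes A_K\otimes T^{(K)},\qquad\text{where }T^{(K)}:=u_K\prod_{k>K}|A_k| .
\]
We have $\ell(T^{(K)})\le2^{-K}/n_K$, so (\ref{eq:step}) gives $\|\Delta^{n_K}(T^{(K)})-u_K\|\le C2^{-K}$. Together with (\ref{eq:time}), this shows that
\[
\Big\|(-1)^K\Delta^{n_K}(T)-u\prod_{k\le K}V_k\Big\|\to0,\qquad\text{where }V_k:=-U_k^*B_k .
\]
The matrices $V_k$ are unitary, and
\[
\|V_k-I\|_2\le\|B_k+A_k\|_2+\|A_k-U_k\|\le3\beta_k .
\]
Hence $u\prod_{k\le K}V_k$ converges in $\|\cdot\|_2$ to a unitary $V\in\kQ$. The sequence $(-1)^K\Delta^{n_K}(T)$ is bounded, so it converges to $V$ in the $\sigma$-strong topology.

It remains to move the example into $\kL$. The algebra $\kQ$ is finite and injective, and has separable predual. By Connes' theorem \cite{Co}, it embeds into the hyperfinite $II_1$ factor $\kR$. Repeated halving of the identity gives a unital normal embedding of $\kR$ into $\kL$. Normal embeddings preserve $\Delta$ and $\sigma$-strong convergence.
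\end{proof}

\begin{cor}\label{cor:dichotomy}
For a finite von Neumann algebra $\kM$, the following are equivalent.
\begin{itemize}
\item[(i)] $\kM$ is of type $I$.
\item[(ii)] Every Aluthge sequence in $\Aff(\kM)$ converges in the $\mathfrak m$-topology.
\item[(iii)] Every Aluthge sequence in $\kM$ converges in the strong-operator topology.
\item[(iv)] Every Aluthge sequence in $\kM$ converges in the weak-operator topology.
\end{itemize}
\end{cor}
\begin{proof}
Proposition \ref{prop:typeI} shows that (i) implies (ii). Aluthge sequences in $\kM$ are norm-bounded, and a bounded $\mathfrak m$-convergent sequence converges strongly. So (ii) implies (iii), which implies (iv). If (i) fails, then $\kM$ has a non-zero central summand of type $II_1$, and (iv) fails by Theorem \ref{thm:main}.
\end{proof}

\subsection{Convergence in distribution}
\begin{thm}\label{thm:moments}
Let $T$ belong to a tracial von Neumann algebra, and put $T_n:=\Delta^n(T)$. For every polynomial $f$ in two non-commuting variables,
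\[
\lim_{n\to\infty}\tau\big(f(T_n,T_n^*)\big)=\int f(w,\bar w)\,d\mu_T(w).
\]
\end{thm}
\begin{proof}
Fix a free ultrafilter on $\N$. By (\ref{eq:energy}), $\big\||T_n|-|T_n^*|\big\|_2\to0$. Hence $\{T_n\}$ defines a normal element of the tracial ultrapower. Let $\nu$ be its spectral distribution. As the ultrafilter is arbitrary, it suffices to prove that $\nu=\mu_T$.

We first compare second moments. For $k\in\N$, put $P=|T|$ and $X=T^{k-1}U$. Then $T_1^k=P^{1/2}XP^{1/2}$, $XP=T^k$ and $PX=U^*T^kU$. By Theorem \ref{thm:brown}-(i), $|T_1^k|^2$ and $(PX)^*(XP)$ have the same Brown measure. That theorem and H\"older's inequality, which holds for all positive exponents (see \cite[Theorem 4.2]{FK}), give
\[
\tau\big(|T_1^k|^{2/k}\big)\le\tau\big(|(PX)^*(XP)|^{1/k}\big)\le\tau\big(|T^k|^{2/k}\big).
\]
Iterating and passing to the ultrapower, we get $\int|w|^2d\nu\le\tau(|T^k|^{2/k})$ for every $k$. By Theorem \ref{thm:brown}-(ii),
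\begin{equation}\label{eq:second}
\int|w|^2\,d\nu\le\int|w|^2\,d\mu_T .
\end{equation}

Next, write $L_\mu(z):=\int\log|z-w|\,d\mu(w)$. By Theorem \ref{thm:brown}-(i), $\mu_{T_n}=\mu_T$, as was observed in \cite{DS}. So $\tau(\log(|T_n-zI|^2+tI))\ge2L_{\mu_T}(z)$ for $t>0$. Passing to the ultrapower and letting $t\downarrow0$ gives $L_\nu\ge L_{\mu_T}$.

For $|w|<r$, the area integral of $\log|z-w|$ over the disc $|z|\le r$ is $\frac\pi2|w|^2$ plus a function of $r$. For $r>\|T\|$, inequality (\ref{eq:second}) thus shows that the non-negative function $L_\nu-L_{\mu_T}$ has non-positive integral over this disc. Hence $L_\nu=L_{\mu_T}$ almost everywhere, and taking Laplacians gives $\nu=\mu_T$.
\end{proof}

We close with two questions about a $II_1$ factor $\kL$, suggested by the contrast between Proposition \ref{prop:bounded} and Theorem \ref{thm:main}.

\smallskip\noindent{\bf Question 1:} If $T\in\kL$ is similar in $\Aff(\kL)$ to a normal operator, does its Aluthge sequence converge strongly?

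\smallskip\noindent{\bf Question 2:} Are the operators with divergent Aluthge sequence residual in the unit ball of $\kL$, equipped with $\|\cdot\|_2$?

\end{document}
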